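\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{\LARGE Optimal Rates for Learning Generalized Nash Equilibria\\ in Variationally Stable Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study convex games in which each agent observes only noisy values of its own cost and of the coupling constraints. We assume neither a potential function nor monotonicity. We ask only that one equilibrium be variationally stable, which is the case in every pseudo-monotone game. We give a payoff-based algorithm whose played actions converge almost surely to the set of variational generalized Nash equilibria and, with high probability, never violate the unknown constraints. Its average residual falls to $\varepsilon$ within $\tilde O(\varepsilon^{-8})$ rounds. Without coupling constraints, a second algorithm needs $\tilde O(\varepsilon^{-6})$ rounds. We prove that both exponents are optimal among all methods, even centralized ones, that depend polynomially on the size of the game. Thus a single known linear coupling constraint makes learning strictly harder, whereas decentralization and feasibility of play leave the exponent unchanged.
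\end{abstract}

\section{Introduction}

Producers in an electricity market and users of a communication network compete for resources of limited capacity. Their stable operating points are the generalized Nash equilibria of a game with coupling constraints \cite{Rosen,FK}. Often an agent has no model of its cost or of the constraints and can only measure them at the action being played. In this work, we determine how fast equilibria can be learned from such \emph{payoff-based} information when the game is not monotone.

When gradients are available, a standard condition beyond monotonicity is the existence of a \emph{variationally stable} equilibrium \cite{MZ}, also called the Minty condition. Extragradient methods converge under this condition \cite{DangLan}, and their stochastic versions converge for pseudo-monotone maps \cite{Iusem}. An ellipsoid method solves such problems in polynomial time \cite{Anag}. For noisy gradients, matching bounds of order $\varepsilon^{-4}$ have been reported for the larger class of weak Minty problems \cite{Colombo}.

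Payoff-based learning is best understood in games without coupling constraints. Almost sure convergence holds in strictly monotone games \cite{TK17,Bravo}, and merely monotone games are treated in \cite{TK20,Dong}. Under strong monotonicity or strong variational stability, the squared distance to equilibrium decays as $T^{-1/2}$ up to logarithms \cite{Ba,TK23}, which matches the lower bound for a single agent \cite{Shamir}. Closest to our setting, Huang and Hu \cite{HuangHu} prove almost sure convergence when all equilibria are variationally stable. They use exact payoffs and state no rate.

Less is known under coupling constraints. Tatarenko and Kamgarpour \cite{TK17} introduced a payoff-based primal-dual algorithm and proved its convergence in games with a strictly convex potential. They explain that a counterexample of Grammatico \cite{Gram} blocks their approach for pseudo-monotone games. They leave two problems open: to weaken the conditions for convergence, and to satisfy the constraints while learning. Rates were later obtained for strongly monotone games with affine constraints \cite{TK24,TK25}. With one-point feedback the exponent in \cite{TK25} approaches $1/4$, and that paper asks for lower bounds in its setting. Learning without constraint violation has been studied for a single agent \cite{Usmanova}, and gradient-based learning from a feasible starting point for potential games \cite{JK}.

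We address both problems of \cite{TK17} and find the optimal rates for variationally stable games. First, we prove almost sure convergence of play in all such games, with unknown nonlinear convex constraints and noisy measurements. In pseudo-monotone games, play converges to a single equilibrium. Second, we show that with high probability every played action is feasible. Third, we prove that the equilibrium gap, which dominates the squared residual, decays on average as $\tilde O(T^{-1/4})$, and as $\tilde O(T^{-1/3})$ without coupling constraints. Fourth, we prove matching lower bounds. To our knowledge, these are the first bounds showing that coupling constraints change the optimal rate of payoff-based learning.

Our algorithms combine known components. The outer loop is an inexact proximal point method, used under the Minty condition in \cite{Liu}. With coupling constraints, the inner loop uses the gradient estimator of \cite{FKM} and a dual player who follows Polyak's switching rule \cite{Polyak,LanZhou}. Without them, it uses barrier-based sampling \cite{ST,HL,Ba}, with an estimator chosen so that all players smooth the game by the same distribution. For the lower bounds, we place a small copy of a hard fixed-point problem \cite{HPV,Bab} inside the game. We then restore variational stability by a hidden perturbation of the costs. A coupling constraint lets this perturbation act in a much thinner layer, where it is harder to detect.

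Section~\ref{sec:problem} formulates the problem. Section~\ref{sec:alg} presents the algorithm and its guarantees, which are proved in Section~\ref{sec:analysis}. Section~\ref{sec:local} treats games without coupling constraints. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:concl} concludes.

\textbf{Notations and basic definitions.} We write $[N]=\{1,\dots,N\}$. The Euclidean inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|a\|_H^2=(Ha,a)$. The projection on a closed convex set $X$ is $\Proj_X$. A real random variable $Z$ is \emph{$V$-sub-Gaussian} if $\E e^{sZ}\le e^{s^2V/2}$ for all $s\in\R$. The notation $\tilde O$ hides logarithmic factors. The size of a game is measured by one number $L$, introduced below. The letter $C$ denotes positive quantities bounded by $cL^c$ for an absolute constant $c$, and may change from line to line.

\begin{definition}
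A mapping $M$ is \emph{pseudo-monotone} on $X$ if $(M(u),a-u)\ge0$ implies $(M(a),a-u)\ge0$ for all $a,u\in X$. A point $a^*\in X$ is \emph{variationally stable} if $(M(a),a-a^*)\ge0$ for all $a\in X$. It is \emph{strictly} variationally stable if the inequality is strict for $a\ne a^*$.
\end{definition}

\section{Problem Formulation}\label{sec:problem}

\subsection{Convex games with unknown coupling constraints}

Player $i\in[N]$ chooses $a^i\in A_i\subset\R^{d_i}$ and pays $J_i(a)$, where $a\in A=A_1\times\dots\times A_N$. Given $g=(g_1,\dots,g_n):A\to\R^n$, the feasible set and the \emph{game mapping} are
\[
\Q=\{a\in A:\ g(a)\le0\},\qquad M(a)=[\nabla_{a^i}J_i(a)]_{i=1}^N .
\]
The players know an integer $L\ge16$ for which the following assumptions hold.

\begin{assumption}\label{as:convex}
Each $A_i$ is convex and compact. The numbers $n$, $\sum_id_i$ and the diameter of $A$ are at most $L$. Each $J_i$ is continuous, and is convex and continuously differentiable in $a^i$. Each $g_j$ is convex and continuously differentiable. On $A$, the quantities $|J_i|$, $|g_j|$, $\|M\|$, $\|\nabla g_j\|$ are at most $L$, and $M$ and $\nabla g_j$ are $L$-Lipschitz.
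\end{assumption}

\begin{assumption}\label{as:slater}
Each $A_i$ contains the ball of radius $1/L$ about the origin, and $g_j(0)\le-1/L$ for all $j$.
\end{assumption}

\begin{assumption}\label{as:minty}
The mapping $M$ has a variationally stable point $a^*$ on $\Q$.
\end{assumption}

In round $t=1,2,\dots$ the players choose a joint action $x(t)\in A$. Player $i$ then observes a measurement $\hat J_i(t)$ of its own cost and a measurement $\hat g(t)$ of the constraints, the latter being common to all players. It does not observe the others' actions or costs. The players share a clock and randomize independently.

\begin{assumption}\label{as:noise}
Conditionally on the past and on $x(t)$, each of the errors $\hat J_i(t)-J_i(x(t))$ and $\hat g_j(t)-g_j(x(t))$ is $L^2$-sub-Gaussian.
\end{assumption}

\begin{rem}
Assumption~\ref{as:slater} is Slater's condition, with the origin placed at a strictly feasible starting point. Assumption~\ref{as:minty} concerns only the original game mapping on the feasible set. We impose no stability condition on a primal-dual extension of $M$. Assumption~\ref{as:noise} allows exact measurements.
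\end{rem}

\subsection{Generalized Nash equilibria and the gap function}

A point $a\in\Q$ is a \emph{generalized Nash equilibrium} if no player can lower its cost by a unilateral deviation that stays in $\Q$. It is a \emph{variational equilibrium} if $(M(a),u-a)\ge0$ for all $u\in\Q$. The set $SOL$ of variational equilibria is nonempty and compact, and it consists of generalized Nash equilibria \cite{FP,FK}. If $M$ is pseudo-monotone on $\Q$, then every point of $SOL$ is variationally stable, so Assumption~\ref{as:minty} holds.

For $a\in\Q$ we measure accuracy by the residual and by Fukushima's gap function \cite{Fuk},
\[
\Res(a)=\|a-\Proj_\Q[a-M(a)]\|,\qquad
\Gap(a)=\max_{u\in\Q}\big\{(M(a),a-u)-\tfrac12\|a-u\|^2\big\}.
\]
For $a\in A\setminus\Q$ we let $\Gap(a)=\Gap(\Proj_\Q a)+\dist(a,\Q)$.

\begin{lem}\label{lem:gap}
Let Assumption~\ref{as:convex} hold, and let $a\in\Q$ and $\alpha\in(0,1]$. Then
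\begin{itemize}
\item[1)] $\Res(a)^2\le2\Gap(a)$, and $\Gap(a)=0$ if and only if $a\in SOL$;
\item[2)] a feasible unilateral deviation from $a$ lowers the cost of player $i$ by at most $L\sqrt{2\Gap(a)}$, and by at most $\Gap(a)/\alpha$ if $J_i$ is $\alpha$-strongly convex in $a^i$;
\item[3)] if $M$ is $\alpha$-strongly monotone, then $\dist(a,SOL)^2\le2\Gap(a)/\alpha^2$.
\end{itemize}
\end{lem}
The proof is in the appendix.

\section{Payoff-Based Algorithm}\label{sec:alg}

Fix $\delta\in(0,1/2]$. Time is divided into \emph{stages} $k=k_0,k_0+1,\dots$, where $k_0=L^{13}$. Stage $k$ uses the parameters
\begin{equation}\label{eq:par}
m=m_k=\lceil k\ln^3k\rceil,\qquad \sigma=\sigma_k=1/m,\qquad \tau=L^{12}\sigma,\qquad b=\lceil L^{19}m^2\ln(k/\delta)\rceil .
\end{equation}
Note that $\tau\le1/(2L)$. Player $i$ enters the stage with an \emph{anchor} $z_k^i$, where $z^i_{k_0}=0$, and sets $\mu_0^i=z_k^i$. The stage consists of \emph{steps} $s=0,\dots,m-1$ of $2b$ rounds each.

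In the first $b$ rounds of step $s$, player $i$ plays $\mu_s^i$. Let $\bar g_s$ be the average of $\hat g(t)$ over these rounds, and let $j$ be the first index of a largest coordinate of $\bar g_s$. With $\mathbf e_j$ the $j$th unit vector, the dual player sets
\begin{equation}\label{eq:dual}
\lambda_s=L^5\,\mathbf e_j\ \text{ if }\ \bar g_{s,j}>-\tau,\qquad \lambda_s=0\ \text{ otherwise}.
\end{equation}
The dual player is fictitious, since every agent can compute $\lambda_s$.

In each of the other $b$ rounds, player $i$ draws $\xi^i(t)$ uniformly from the unit sphere of $\R^{d_i}$ and plays $x^i(t)=\mu_s^i+(\sigma/L)\xi^i(t)$. Summing over these rounds, it computes
\begin{align}
F_s^i&=\frac{d_iL}{\sigma b}\sum_t\big[\hat J_i(t)+(\lambda_s,\hat g(t))\big]\xi^i(t),\label{eq:est}\\
\mu_{s+1}^i&=\Proj_{(1-\sigma)A_i}\big[\mu_s^i-\gamma_s(F_s^i+\mu_s^i-z_k^i)\big],\qquad\gamma_s=\frac1{m+s+1}.\label{eq:upd}
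\end{align}
The next anchor is $z_{k+1}^i=\mu_m^i$. Since $\sigma_k$ decreases, $\mu_s\in(1-\sigma)A$ at all times. By Assumption~\ref{as:slater}, all played actions therefore lie in $A$.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{as:convex}--\ref{as:noise} hold, and let the players follow \eqref{eq:par}--\eqref{eq:upd}. Then
\begin{itemize}
\item[1)] with probability at least $1-\delta$, $x(t)\in\Q$ for all $t\ge1$;
\item[2)] almost surely $\dist(x(t),SOL)\to0$. If every point of $SOL$ is variationally stable, in particular if $M$ is pseudo-monotone on $\Q$, then $x(t)$ converges almost surely to a point of $SOL$;
\item[3)] for all $T\ge2$,
\[
\frac1T\sum_{t=1}^T\E\Gap(x(t))\le\frac{C\ln^{5/2}(T/\delta)}{T^{1/4}} .
\]
\end{itemize}
\end{theorem}

\begin{rem}
Assertion 3) averages the gaps of the actions actually played. By Lemma~\ref{lem:gap}, the average residual falls to $\varepsilon$ within $\tilde O(\varepsilon^{-8})$ rounds. We have not optimized the powers of $L$ or of the logarithm.
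\end{rem}

\section{Analysis of the Algorithm}\label{sec:analysis}

We first show that the dual player keeps the iterates feasible. We then prove one inequality for each stage and deduce convergence from it.

We write $\E_k$ and $\E_{k,s}$ for expectations conditional on the history before stage $k$ and before its step $s$. Averages over the rounds and over the steps of the stage are denoted by $\av_t$ and $\av_s$. We abbreviate $z=z_k$ and $W_s=F_s+\mu_s-z$.

\subsection{Feasibility of the algorithm iterates}

Let $P_s=\sum_j\lambda_{s,j}\nabla g_j(\mu_s)$ and $e_s=\|\bar g_s-g(\mu_s)\|_\infty$. The next lemma collects standard estimates and is proved in the appendix.

\begin{lem}\label{lem:est}
We have $F_s=M(\mu_s)+P_s+Q_s+R_s$, where $\|Q_s\|\le2L^6\sigma$, $\E_{k,s}R_s=0$ and $\E_{k,s}\|R_s\|^2\le1$. Moreover, $\E_{k,s}e_s\le\sigma$. With probability at least $1-\delta$,
\begin{equation}\label{eq:good}
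e_s\le\sigma\quad\text{and}\quad\|Q_s+R_s\|\le L\qquad\text{in all steps of all stages.}
\end{equation}
\end{lem}

Define the tightened set $\Q_k=\{a\in(1-\sigma)A:\ g_j(a)\le-\tau\text{ for all }j\}$. It contains the origin and grows with $k$. Let $\Delta_s=\dist(\mu_s,\Q_k)$.

\begin{lem}\label{lem:dual}
For every $u\in\Q_k$, $\ (P_s,\mu_s-u)\ge\frac12L^3\Delta_s-2L^5e_s$.
\end{lem}
\begin{proof}
Let $v=\max\{0,\max_jg_j(\mu_s)+\tau\}$ and $\theta=v/(v+\frac1{2L})\le2Lv$. Since $g_j(0)+\tau\le-\frac1{2L}$, convexity gives $(1-\theta)\mu_s\in\Q_k$. Hence $\Delta_s\le2L^2v$, and it suffices to prove $(P_s,\mu_s-u)\ge L^5(v-2e_s)$.

If $\lambda_s=0$, then $v\le e_s$ and the claim holds. Otherwise, for the index $j$ in \eqref{eq:dual}, we have $\bar g_{s,j}+\tau\ge v-e_s$. Therefore
\[
(\nabla g_j(\mu_s),\mu_s-u)\ge g_j(\mu_s)-g_j(u)\ge\bar g_{s,j}-e_s+\tau\ge v-2e_s.\qedhere
\]
\end{proof}

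\begin{proof}[Proof of Theorem~\ref{th:main}, Assertion 1)]
Assume \eqref{eq:good}. Then $\|W_s-P_s\|\le3L$ and $\|W_s\|\le2L^6$. For $u=\Proj_{\Q_k}\mu_s$, Lemma~\ref{lem:dual} gives
\[
(W_s,\mu_s-u)\ge(\tfrac12L^3-3L)\Delta_s-2L^5\sigma\ge L^2\Delta_s-2L^5\sigma .
\]
Projections are non-expansive and $\gamma_s\le\sigma$, so
\[
\Delta_{s+1}^2\le\|\mu_s-\gamma_sW_s-u\|^2\le\Delta_s^2-2\gamma_sL^2\Delta_s+5\gamma_sL^{12}\sigma .
\]
If $\Delta_s\ge5L^{10}\sigma$, the right side is at most $(\Delta_s-\gamma_sL^2/2)^2$. Otherwise $\Delta_{s+1}\le\Delta_s+2L^6\sigma\le6L^{10}\sigma$. In both cases,
\begin{equation}\label{eq:Delta}
\Delta_{s+1}\le\max\{\Delta_s-\gamma_sL^2/2,\ 6L^{10}\sigma\}.
\end{equation}
Since $\Delta_0\le L$ and $\sum_s\gamma_s\ge1/2$, every stage ends with $\Delta_m\le6L^{10}\sigma$.

The first stage starts with $\Delta_0=0$. Every later stage starts with $\Delta_0\le12L^{10}\sigma$, because $\Q_{k-1}\subseteq\Q_k$ and $\sigma_{k-1}\le2\sigma_k$. By \eqref{eq:Delta}, $\Delta_s\le12L^{10}\sigma$ throughout. An action played in step $s$ is within $\sigma$ of $\mu_s$. Thus $g_j(x(t))\le-\tau+L(12L^{10}+1)\sigma\le0$ for all $j$.
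\end{proof}

\subsection{Convergence of the played actions}

Let $y(t)=\Proj_\Q x(t)$. These points appear only in the analysis. Define
\[
S_k=\E_k\av_t\big[\tfrac12\|y(t)-z_k\|^2+\|x(t)-y(t)\|\big].
\]

\begin{lem}\label{lem:stage}
There are numbers $\rho_k=C\sigma_k\ln m_k$ such that, for every $u\in\Q$ determined by the history before stage $k$,
\begin{equation}\label{eq:P1}
\E_k\av_t\big(M(y(t)),y(t)-u\big)+S_k+\E_k\|z_{k+1}-u\|^2\le\|z_k-u\|^2+\rho_k .
\end{equation}
Moreover, for every step $s$ and every round $t$ of that step,
\begin{equation}\label{eq:P2}
\|x(t)-\mu_s\|^2\le L\sigma,\qquad\E_{k,s}\|\mu_{s+1}-\mu_s\|^2\le C\sigma^2 .
\end{equation}
\end{lem}
\begin{proof}
Lemma~\ref{lem:est} gives $\E_{k,s}\|W_s\|^2\le C$, and \eqref{eq:P2} follows. Let $u'=(1-L\tau)u$. Then $u'\in\Q_k$ by Assumption~\ref{as:slater}, and $\|u-u'\|\le C\sigma$. By \eqref{eq:upd},
\[
(W_s,\mu_s-u')\le\tfrac{m+s+1}2\big(\|\mu_s-u'\|^2-\|\mu_{s+1}-u'\|^2\big)+\tfrac\sigma2\|W_s\|^2 .
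\]
Substituting $2(\mu_s-z,\mu_s-u')=\|\mu_s-z\|^2+\|\mu_s-u'\|^2-\|z-u'\|^2$, we get
\begin{align*}
(F_s,\mu_s-u')+\tfrac12\|\mu_s-z\|^2\le{}&\tfrac12\|z-u'\|^2+\tfrac\sigma2\|W_s\|^2\\
&+\tfrac{m+s}2\|\mu_s-u'\|^2-\tfrac{m+s+1}2\|\mu_{s+1}-u'\|^2 .
\end{align*}
The last line telescopes. Since $\mu_0=z$ and $\mu_m=z_{k+1}$, averaging gives
\[
\av_s\big[(F_s,\mu_s-u')+\tfrac12\|\mu_s-z\|^2\big]+\|z_{k+1}-u'\|^2\le\|z-u'\|^2+\tfrac\sigma2\av_s\|W_s\|^2 .
\]
We take expectations, apply Lemmas~\ref{lem:est} and~\ref{lem:dual}, and then replace $u'$ by $u$. With $h(a)=(M(a),a-u)+\frac12\|a-z\|^2$, this yields
\begin{equation}\label{eq:h}
\E_k\av_s\big[h(\mu_s)+\tfrac12L^3\Delta_s\big]+\E_k\|z_{k+1}-u\|^2\le\|z-u\|^2+C\sigma .
\end{equation}
The function $h$ is $(L^2+2L)$-Lipschitz on $A$. In step $s$ we have $\|x(t)-y(t)\|\le\Delta_s+\sigma$ and $\|y(t)-\mu_s\|\le\Delta_s+2\sigma$. Hence
\[
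h(y(t))+\|x(t)-y(t)\|\le h(\mu_s)+(L+1)^2\Delta_s+C\sigma .
\]
As $(L+1)^2\le L^3/2$, inequality \eqref{eq:h} implies \eqref{eq:P1}.
\end{proof}

The next lemma uses the update rule only through \eqref{eq:P1} and \eqref{eq:P2}, so it also applies in Section~\ref{sec:local}.

\begin{lem}\label{lem:outer}
Let Assumptions~\ref{as:convex} and~\ref{as:minty} hold. Consider a procedure with $z_k,\mu_s,x(t)\in A$ whose stage $k\ge k_0$ consists of $m_k$ steps of equal length and has $T_k$ rounds in total. Suppose that \eqref{eq:P1} and \eqref{eq:P2} hold, that $T_k$ is nondecreasing, and that $T_{2k}\le CT_k$. Then Assertion 2) of Theorem~\ref{th:main} holds. Furthermore, if round $T$ belongs to stage $K$, then
\begin{equation}\label{eq:K}
\frac1T\sum_{t=1}^T\E\Gap(x(t))\le\frac CK .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:par}, $\sum_k\rho_k\le C$. If $u$ is variationally stable, the first term of \eqref{eq:P1} is non-negative, so
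\begin{equation}\label{eq:fejer}
\E_k\|z_{k+1}-u\|^2\le\|z_k-u\|^2-S_k+\rho_k .
\end{equation}
Taking $u=a^*$ and summing, we obtain $\sum_k\E S_k\le C$.

First, we bound the gap in terms of $S_k$. Let $p=\Proj_\Q[z-M(z)/2]$ and $r_k=\|z-p\|$. The projection satisfies
\begin{equation}\label{eq:proj}
(M(z),u-p)\ge2(z-p,u-p)\qquad\text{for all }u\in\Q .
\end{equation}
For $y\in\Q$ and $w=\|y-z\|$, it follows that
\[
(M(y),y-p)\ge2r_k^2-2r_kw-Lw(w+r_k)\ge\tfrac32r_k^2-L^2w^2 .
\]
On the other hand, \eqref{eq:P1} with $u=p$ gives
\begin{equation}\label{eq:up}
\E_k\av_t\big(M(y(t)),y(t)-p\big)\le r_k^2+\rho_k .
\end{equation}
Comparing the two bounds, we find
\begin{equation}\label{eq:r}
r_k^2\le2\rho_k+4L^2S_k .
\end{equation}
By \eqref{eq:proj}, every $u\in\Q$ also satisfies
\[
(M(y),p-u)\le(2r_k+Lw)\|p-u\|\le(2r_k+Lw)(\|y-u\|+w+r_k).
\]
Subtracting $\frac12\|y-u\|^2$ and maximizing over $u$ gives $\Gap(y)\le(M(y),y-p)+\frac32(2r_k+Lw)^2$. Together with \eqref{eq:up} and \eqref{eq:r}, this shows that $\E_k\av_t\Gap(x(t))\le C(S_k+\rho_k)$. Therefore
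\begin{equation}\label{eq:sum}
\sum_k\E\av_t\Gap(x(t))\le C .
\end{equation}

Second, we prove \eqref{eq:K}. By \eqref{eq:sum}, $\sum_{t\le T}\E\Gap(x(t))\le CT_K$. If $K\ge4k_0$, the stages $\lceil K/2\rceil,\dots,K-1$ are complete at time $T$. Then $T\ge KT_K/C$, and \eqref{eq:K} follows. If $K<4k_0$, then \eqref{eq:K} holds because $\Gap\le L^2+L$.

Third, we show that play stays near the anchor during the whole stage. Let $w_s=\|\mu_s-z\|$ and $D_s=\|\mu_{s+1}-\mu_s\|$, both at most $L$. By \eqref{eq:P2} and the definition of $S_k$, $\E_k\av_sw_s^2\le C(S_k+\sigma)$. Moreover,
\[
\max_{s<m}w_s^3\le\av_sw_s^3+\sum_{s<m}|w_{s+1}^3-w_s^3|\le L\av_sw_s^2+\sum_{s<m}\big(3w_s^2D_s+4LD_s^2\big).
\]
By \eqref{eq:P2}, $\E_{k,s}D_s\le C/m$ and $\E_{k,s}D_s^2\le C/m^2$. Hence $\E_k\max_{s<m}w_s^3\le C(S_k+\sigma_k)$, and these bounds have summable expectations. Consequently, the maximum of $\|x(t)-z_k\|$ over stage $k$ tends to zero almost surely.

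It remains to study the anchors. By \eqref{eq:r}, $\sum_k\E r_k^2<\infty$, so $r_k\to0$ almost surely. The function $z\mapsto\|z-\Proj_\Q[z-M(z)/2]\|$ is continuous on the compact set $A$ and vanishes exactly on $SOL$. Thus $\dist(z_k,SOL)\to0$ almost surely.

Finally, let all points of $SOL$ be variationally stable. By \eqref{eq:fejer} and Theorem~\ref{th:RS}, almost surely $\|z_k-u\|$ converges for all $u$ in a countable dense subset of $SOL$, and hence for all $u\in SOL$. Choosing for $u$ a limit point of $\{z_k\}$, we conclude that $z_k\to u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, Assertions 2) and 3)]
Lemma~\ref{lem:outer} applies with $T_k=2mb$ and gives Assertion 2). If round $T$ belongs to stage $K$, then $T\le KT_K\le CK^4\ln^{10}(K/\delta)$. Hence either $K\ge T$, or $1/K\le C\ln^{5/2}(T/\delta)\,T^{-1/4}$. In both cases Assertion 3) follows from \eqref{eq:K}.
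\end{proof}

\section{Faster Convergence with Only Local Constraints}\label{sec:local}

We now let $\Q=A$. The players can then use perturbations of size $\sqrt\sigma$ instead of $\sigma$. The reason is that smoothing $M$ by a centered distribution of width $\sqrt\sigma$ disturbs variational stability only by $O(\sigma)$, provided that all coordinates of $M$ are smoothed by the same distribution.

Player $i$ fixes a $\nu_i$-self-concordant barrier $B_i$ for $A_i$ with $\nu_i\le C$ (see Theorem~\ref{th:barrier}). We keep $k_0$, $m$, $\sigma$ and $z_{k_0}=0$ from Section~\ref{sec:alg}, but a step now lasts only $m$ rounds. In stage $k$, for $s=0,\dots,m$, let
\begin{equation}\label{eq:ftrl}
\Psi_s^i(a^i)=B_i(a^i)+\frac{m+s}2\|a^i-z_k^i\|^2+\sum_{l<s}(F_l^i,a^i),\qquad
\mu_s^i=\argmin_{(1-\sigma)A_i}\Psi_s^i,
\end{equation}
and let $H_s^i=\nabla^2\Psi_s^i(\mu_s^i)$. In each round of step $s<m$, player $i$ draws $\xi^i(t)$ from the density proportional to $(1-\|\xi\|^2)^6$ on the open unit ball of $\R^{d_i}$. Its action and its estimate are
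\begin{equation}\label{eq:est2}
x^i(t)=\mu_s^i+(H_s^i)^{-1/2}\xi^i(t),\qquad
F_s^i=\frac1m\sum_t\hat J_i(t)\,(H_s^i)^{1/2}\frac{12\,\xi^i(t)}{1-\|\xi^i(t)\|^2}.
\end{equation}
As before, $z_{k+1}^i=\mu_m^i$.

\begin{theorem}\label{th:local}
Let Assumptions~\ref{as:convex}--\ref{as:noise} hold in a game without coupling constraints, and let the players follow \eqref{eq:ftrl}--\eqref{eq:est2}. Then all played actions lie in $A$, Assertion 2) of Theorem~\ref{th:main} holds, and for all $T\ge2$,
\[
\frac1T\sum_{t=1}^T\E\Gap(x(t))\le\frac{C\ln^2T}{T^{1/3}} .
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{th:barrier}(a), $x^i(t)\in A_i$. We verify \eqref{eq:P1} and \eqref{eq:P2}, where now $y(t)=x(t)$. Let $B=\sum_iB_i$, which is a barrier for $A$ with parameter $\nu=\sum_i\nu_i$. Let $\Psi_s=\sum_i\Psi_s^i$ and $H_s=\nabla^2\Psi_s(\mu_s)$.

The ball of radius $\sigma/L$ about any point of $(1-\sigma)A$ lies in $A$. We apply Theorem~\ref{th:barrier}(d) to one of the two points $\mu_s\pm(\sigma/L)v$, for each unit vector $v$. For $u'\in(1-\sigma)A$, we apply Theorem~\ref{th:barrier}(c) to the segment from $\mu_0$ to $u'+\sigma L^{-2}(u'-\mu_0)$. This gives
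\begin{equation}\label{eq:B}
mI\preceq H_s\preceq Cm^2I,\qquad B(u')-B(\mu_0)\le\nu\ln(1+L^2m).
\end{equation}
In particular, $\|x(t)-\mu_s\|^2\le N/m\le L\sigma$.

Next, we bound the estimates. The vector $12\xi/(1-\|\xi\|^2)$ is minus the gradient of the logarithm of the sampling density, and this density vanishes on the unit sphere. Integration by parts in $\xi^i$, for each $i$, yields
\begin{equation}\label{eq:unb}
\E_{k,s}F_s=\E_{k,s}M(x(t))\qquad\text{for every round $t$ of step $s$}.
\end{equation}
The mean of $(1-\|\xi\|^2)^6$ under the uniform distribution on the ball is $\binom{d_i/2+6}{6}^{-1}$. Hence the norm of $12\xi^i/(1-\|\xi^i\|^2)$ has sixth moment at most $12^6\binom{d_i/2+6}6\le C$. Thus $H_s^{-1/2}(F_s-\E_{k,s}F_s)$ is an average of $m$ martingale differences with sixth moments at most $C$. By Burkholder's inequality, its sixth moment is at most $C\sigma^3$. Also, $\|H_s^{-1/2}\E_{k,s}W_s\|\le2L\sqrt\sigma$. Therefore $\varphi_s=\|H_s^{-1/2}W_s\|$ satisfies
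\begin{equation}\label{eq:phi}
\E_{k,s}\varphi_s^6\le C\sigma^3 .
\end{equation}

Now let $\zeta_s=\|\mu_{s+1}-\mu_s\|_{H_s}$. The function $\Psi_{s+1}-\Psi_s$ is convex and has gradient $W_s$ at $\mu_s$. By optimality of $\mu_s$ and Theorem~\ref{th:barrier}(b),
\begin{equation}\label{eq:step}
0\ge\Psi_{s+1}(\mu_{s+1})-\Psi_{s+1}(\mu_s)\ge\frac{\zeta_s^2}{2(1+\zeta_s)}-\varphi_s\zeta_s .
\end{equation}
Hence $\zeta_s\le4\varphi_s$ when $\varphi_s\le1/4$. Otherwise we use $\zeta_s\le Cm$, which follows from \eqref{eq:B}. In all cases $\zeta_s\le4\varphi_s+Cm\varphi_s^3$. By \eqref{eq:phi}, $\E_{k,s}\zeta_s^2\le C\sigma$, and so $\E_{k,s}\varphi_s\zeta_s\le C\sigma$. Since $\|\mu_{s+1}-\mu_s\|^2\le\sigma\zeta_s^2$, we obtain \eqref{eq:P2}.

Summing \eqref{eq:step} over $s$ gives
\[
\Psi_m(\mu_m)\ge B(\mu_0)+\sum_{s<m}\big[(F_s,\mu_s)+\tfrac12\|\mu_s-z\|^2-\varphi_s\zeta_s\big].
\]
Let $u\in A$ and $u'=(1-\sigma)u$. Strong convexity gives $\Psi_m(u')\ge\Psi_m(\mu_m)+m\|\mu_m-u'\|^2$. Combining these two inequalities with \eqref{eq:B} and dividing by $m$, we get
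\[
\av_s\big[(F_s,\mu_s-u')+\tfrac12\|\mu_s-z\|^2\big]+\|z_{k+1}-u'\|^2\le\|z-u'\|^2+C\sigma\ln m+\av_s\varphi_s\zeta_s .
\]
For $x=x(t)$ in step $s$ we have $\E_{k,s}x=\mu_s$. Therefore $\E_{k,s}\|x-z\|^2\le\|\mu_s-z\|^2+L\sigma$ and, by \eqref{eq:unb},
\begin{align*}
\E_{k,s}(F_s,\mu_s-u')&=\E_{k,s}(M(x),x-u')-\E_{k,s}(M(x)-M(\mu_s),x-\mu_s)\\
&\ge\E_{k,s}(M(x),x-u')-L^2\sigma .
\end{align*}
Taking expectations and replacing $u'$ by $u$, at a cost of $C\sigma$, proves \eqref{eq:P1}.

Lemma~\ref{lem:outer} now applies with $T_k=m_k^2$. Since $T\le KT_K\le CK^3\ln^6K$, the rate follows from \eqref{eq:K}.
\end{proof}

\section{Optimality of the Convergence Rates}\label{sec:lower}

We prove the lower bounds against a much stronger learner than ours. A \emph{centralized learner} knows $A$, $g$ and $L$. For $T$ rounds it chooses any joint action in $A$, feasible or not, and observes the costs of all players with independent standard Gaussian errors. It may adapt and randomize. It then outputs a point $\hat a\in\Q$. Allowing infeasible outputs would not help, since projection on $\Q$ does not increase the gap.

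\begin{theorem}\label{th:lower}
There are absolute constants $c,c'>0$ with the following property. Let $T\ge2$ and $\kappa\in\{0,1\}$. There is a family of games, with common action sets and constraints, such that
\begin{itemize}
\item[1)] the games have at most $c'\ln T$ players with scalar actions, and they satisfy Assumptions~\ref{as:convex}--\ref{as:noise} with $L\le c'\ln^2T$;
\item[2)] there is no coupling constraint if $\kappa=0$, and one affine coupling constraint if $\kappa=1$;
\item[3)] each cost is $\frac12$-strongly convex in the player's own action, and each game has a unique variational equilibrium, which is strictly variationally stable;
\item[4)] for every centralized learner there is a game in the family in which, with probability at least $1/2$,
\[
\Gap(\hat a)\ge\tfrac12\Res(\hat a)^2\ge\frac{c}{T^{1/(3+\kappa)}\ln T},
\]
and some player can gain at least the last amount by a feasible unilateral deviation from $\hat a$.
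\end{itemize}
\end{theorem}

\begin{rem}
The learner may output the action of a uniformly random round, and $C$ is polylogarithmic in $T$ on this family. Hence the exponents in Theorems~\ref{th:main} and~\ref{th:local} cannot be improved by any method whose constants are polynomial in $L$. In this sense the optimal number of rounds to reach residual $\varepsilon$ is $\varepsilon^{-8}$ with coupling constraints and $\varepsilon^{-6}$ without them, up to logarithms. For costs that are strongly convex in the own action, Lemma~\ref{lem:gap} shows that $T^{-1/4}$ and $T^{-1/3}$ are also the optimal rates for the gain from deviating.
\end{rem}

\subsection{A family of hard games}

Let $D=\lceil c_1\ln T\rceil$, where $c_1$ is a large absolute constant, and let
\[
r=T^{-1/(6+2\kappa)},\qquad\ell=r^{1+\kappa},\qquad\alpha=r/\sqrt D,\qquad\beta=2r^2/D .
\]
There are $4D$ players, each with action set $[-1,1]$. We write $a=(p,q,v)$, with $p,q\in[-1,1]^D$ and $v\in[-1,1]^{2D}$. In this section $s=-\sum_jv_j$ denotes the unused capacity of a shared resource. If $\kappa=1$, the coupling constraint is $s\ge0$.

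A game of the family is specified by two objects. The first is a map $\phi:[0,1]^D\to[0,1]^D$ that is $79$-Lipschitz in $\|\cdot\|_\infty$. The second is a vector $\theta=(\theta',-\theta')$ with $\theta'\in\{-1,1\}^D$. Fix a smooth function $\chi_0:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[3/2,\infty)$. Define
\[
f(p)=\alpha\,\phi\big(\Proj_{[0,1]^D}[p/\alpha]\big),\qquad\chi(v)=\chi_0\big((\theta,v)/D\big),\qquad\psi(s)=\ell\arctan(s/\ell).
\]
The players who control $p_j$, $q_j$ and $v_j$ have the respective costs
\begin{equation}\label{eq:hard}
\tfrac12(p_j-q_j)^2,\qquad\tfrac12\big(q_j-\chi(v)f_j(p)\big)^2,\qquad\tfrac12s^2+\kappa s+\beta\theta_j\psi(s).
\end{equation}

While $\chi=1$, the first two groups play an imitation game whose equilibria are the fixed points of $f$. This reduction is used in \cite{Bab}, where it is credited to Shmaya. The learner can avoid the fixed-point problem only by aligning $v$ with $\theta$. The term $\beta\theta_j\psi(s)$ pulls $v$ towards $\theta$, but it changes the costs only by $O(r^2\ell)$. The pull is needed only in the layer $|s|<\ell$, and the coupling constraint reduces the width of this layer from $r$ to $r^2$.

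\begin{lem}\label{lem:hard}
The games \eqref{eq:hard} satisfy Assertions 1)--3) of Theorem~\ref{th:lower}, with equilibrium $a^*=(0,0,\theta)$.
\end{lem}
\begin{proof}
The three blocks of the game mapping are
\[
p-q,\qquad q-\chi(v)f(p),\qquad-(s+\kappa)\mathbf 1-\beta\psi'(s)\theta .
\]
We have $0<\psi'\le1$ and $\beta|\psi''|\le\beta/\ell\le2/D\le1/2$, which gives the strong convexity. All quantities in Assumption~\ref{as:convex} are $O(D^2)$. Assumption~\ref{as:slater} holds once the origin is moved to the point $p=q=0$, $v=-\frac12\mathbf 1$. We keep the present coordinates for the computations.

Since $\sum_j\theta_j=0$, we have $(M(a),a-a^*)=I_1+I_2+I_3$, where
\[
I_1=\|p\|^2-(p,q)+\|q\|^2-\chi(v)(q,f(p)),\qquad I_2=s(s+\kappa),\qquad I_3=\beta\psi'(s)\big(2D-(\theta,v)\big).
\]
On $\Q$, both $I_2$ and $I_3$ are non-negative. If $\chi(v)=0$, then also $I_1\ge0$, and the sum vanishes only at $a^*$.

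Let $\chi(v)>0$, so that $2D-(\theta,v)\ge D/2$. Since $\|f\|\le r$, we have $I_1\ge\frac34\|q\|^2-r\|q\|\ge-r^2/3$. If $|s|\ge\ell$, then $I_2\ge r^2$ for both values of $\kappa$, where for $\kappa=1$ we use $s\ge0$. If $|s|<\ell$, then $\psi'(s)\ge1/2$ and $I_3\ge\beta D/4=r^2/2$. In both cases the sum is positive.

Thus $a^*$ is strictly variationally stable. Every $a\in SOL$ satisfies $(M(a),a-a^*)\le0$, and $SOL$ is nonempty. Hence $SOL=\{a^*\}$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
It remains to prove Assertion 4). Fix a learner. Its transcript consists of its random seed, its actions, its observations and its output $\hat a=(\hat p,\hat q,\hat v)$. Let $v(1),\dots,v(T)$ be the $v$-components of its actions, and let $v(T+1)=\hat v$. We compare three laws of the transcript:
\begin{itemize}
\item $\mathrm P$, under the costs \eqref{eq:hard};
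\item $\mathrm P'$, under the same costs with $\chi$ replaced by $1$;
\item $\mathrm P''$, under the same costs with $\chi$ replaced by $1$ and $\beta$ by $0$.
\end{itemize}
The law $\mathrm P''$ depends on $\phi$ but not on $\theta$.

First, we choose $\phi$. Each round under $\mathrm P''$ can be simulated with one evaluation of $\phi$. If $\|\hat p-f(\hat p)\|_\infty\le\alpha/88$, then $w=\Proj_{[0,1]^D}[\hat p/\alpha]$ satisfies
\[
\|w-\phi(w)\|_\infty\le\|\hat p/\alpha-\phi(w)\|_\infty\le1/88 .
\]
For $c_1$ large enough, Theorem~\ref{th:bab} therefore provides a map $\phi$ with
\begin{equation}\label{eq:e1}
\mathrm P''\{\|\hat p-f(\hat p)\|_\infty\le\alpha/88\}\le1/8 .
\end{equation}

Second, we choose $\theta$. For fixed $v$ we have $(\theta,v)=\sum_{j\le D}\theta_j'(v_j-v_{j+D})$. If $\theta'$ is uniformly distributed, Hoeffding's inequality shows that this sum exceeds $D$ with probability at most $e^{-D/8}$. Since $\mathrm P''$ does not depend on $\theta$, averaging over $\theta'$ gives a vector $\theta$ with
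\begin{equation}\label{eq:e2}
\mathrm P''\{(\theta,v(t))>D\text{ for some }t\le T+1\}\le(T+1)e^{-D/8}\le1/8 .
\end{equation}
Fix these $\phi$ and $\theta$. Let $\mathcal E$ be the event that neither of the events in \eqref{eq:e1} and \eqref{eq:e2} occurs. Then $\mathrm P''(\mathcal E)\ge3/4$.

Third, we pass to the true game. At any action, the mean observations under $\mathrm P''$ and $\mathrm P'$ differ in $2D$ coordinates, each by at most $\pi\beta\ell/2$. By the chain rule for the Kullback--Leibler divergence,
\[
\mathrm{KL}(\mathrm P''\,\|\,\mathrm P')\le TD\Big(\frac{\pi\beta\ell}2\Big)^2=\frac{\pi^2\,Tr^{6+2\kappa}}D=\frac{\pi^2}D .
\]
For $D\ge316$, Pinsker's inequality gives $\mathrm P'(\mathcal E)\ge5/8$. On $\mathcal E$ we have $\chi(v(t))=1$ for all $t\le T+1$. Hence every transcript in $\mathcal E$ has the same likelihood under $\mathrm P$ and $\mathrm P'$, and $\mathrm P(\mathcal E)\ge5/8$.

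Finally, on $\mathcal E$ there is an index $j$ for which $|\hat p_j-\hat q_j|$ or $|\hat q_j-f_j(\hat p)|$ exceeds $\alpha/176$. The coupling constraint does not involve $p$ or $q$, and $\chi(\hat v)=1$. Thus the corresponding player gains at least $\frac12(\alpha/176)^2$ by deviating, and
\[
\Res(\hat a)^2\ge\|\hat p-\hat q\|^2+\|\hat q-f(\hat p)\|^2\ge(\alpha/176)^2 .
\]
Since $\alpha^2=T^{-1/(3+\kappa)}/D$, Lemma~\ref{lem:gap} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:concl}

One variationally stable equilibrium suffices for agents to learn generalized Nash equilibria from noisy payoffs while respecting unknown coupling constraints in every round. This covers all pseudo-monotone games. For variationally stable games, the optimal rate of the gap is $T^{-1/4}$ with coupling constraints and $T^{-1/3}$ without them, up to logarithms and factors polynomial in the size of the game.

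Our rates bound the time average of the gap, while the convergence of the current action is asymptotic. The lower bounds use noisy measurements and a logarithmically growing number of players. They do not exclude faster rates with exact payoffs, in a fixed dimension, or in the subclass of pseudo-monotone games. Reducing the dependence on $L$ to a practical level is also left for future work.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
The point $u=\Proj_\Q[a-M(a)]$ satisfies $(M(a),a-u)\ge\|a-u\|^2$, so $\Gap(a)\ge\frac12\Res(a)^2$. The residual vanishes exactly on $SOL$, and the gap vanishes there by definition. This proves 1).

For $u\in\Q$ and $\eta\in(0,1]$, using the point $a+\eta(u-a)$ in the definition of the gap gives
\begin{equation}\label{eq:eta}
(M(a),a-u)\le\Gap(a)/\eta+\tfrac\eta2\|a-u\|^2 .
\end{equation}
The left side is also at most $L^2$, so optimizing over $\eta$ bounds it by $L\sqrt{2\Gap(a)}$. If $u$ differs from $a$ only in the action of player $i$, then $J_i(a)-J_i(u)\le(M(a),a-u)$. Under strong convexity we may subtract $\frac\alpha2\|a-u\|^2$ from this bound and take $\eta=\alpha$. This proves 2).

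For 3), let $u\in SOL$. Then $\alpha\|a-u\|^2\le(M(a),a-u)$, and we use \eqref{eq:eta} with $\eta=\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Condition on the history up to the choice of $\lambda_s$, and let $R_s$ be $F_s$ minus its conditional mean. By the divergence theorem, as in \cite{FKM}, the mean of $F_s^i$ equals the mean of $\nabla_{a^i}[J_i+(\lambda_s,g)]$ at $\mu_s+(\sigma/L)\xi$. Here $\xi^i$ is uniform on the unit ball and the other blocks of $\xi$ are uniform on their unit spheres. This point is within $\sigma\sqrt N/L$ of $\mu_s$, and the gradient is $(1+L^5)L$-Lipschitz. Summing the squared errors over the $N$ blocks gives $\|Q_s\|\le(1+L^5)N\sigma\le2L^6\sigma$.

Write $F_s$ as an average of $b$ terms. Each coordinate of a term is the sum of a noiseless part, bounded by $2L^8/\sigma$, and a noise part that is $(2L^8/\sigma)^2$-sub-Gaussian given the past and the action. After centering, the coordinate is therefore conditionally $L^{17}m^2$-sub-Gaussian. By the choice of $b$, every coordinate of $R_s$ is $V$-sub-Gaussian with $V=1/(L^2\ln(k/\delta))$. The same holds for every coordinate of $(\bar g_s-g(\mu_s))/\sigma$, given the history before step $s$. Both vectors have at most $L$ coordinates, so the moment bounds follow.

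With probability at least $1-4L(\delta/k)^{L^2/2}$, all these coordinates are at most $1$ in absolute value. In that case $e_s\le\sigma$ and $\|Q_s+R_s\|\le1+\sqrt L\le L$. Since $\sum_{k\ge k_0}4Lm_k(\delta/k)^{L^2/2}\le\delta$, the union bound gives \eqref{eq:good}.
\end{proof}

\section{Supporting Theorems}

The following properties of barriers are proved in \cite[Chapter 2]{NN} and \cite[Sections 4.1--4.2]{Nes}.

\begin{theorem}\label{th:barrier}
Every compact convex set $X\subset\R^d$ with nonempty interior has a $\nu$-self-concordant barrier with $\nu=O(d)$. The sum of barriers for the factors of a product set is a barrier for the product, and the parameters add. Let $B$ be a $\nu$-self-concordant barrier for $X$, and let $x$ be an interior point. Then
\begin{itemize}
\item[(a)] every $y$ with $\|y-x\|_{\nabla^2B(x)}<1$ is an interior point of $X$;
\item[(b)] if $\Psi-B$ is a convex quadratic function, $y$ is an interior point and $\zeta=\|y-x\|_{\nabla^2\Psi(x)}$, then
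\[
\Psi(y)-\Psi(x)-(\nabla\Psi(x),y-x)\ge\zeta-\ln(1+\zeta)\ge\frac{\zeta^2}{2(1+\zeta)};
\]
\item[(c)] $B(x+\eta(y-x))\le B(x)-\nu\ln(1-\eta)$ for all $y\in X$ and $\eta\in[0,1)$;
\item[(d)] if $y\in X$ and $(\nabla B(x),y-x)\ge0$, then $\|y-x\|_{\nabla^2B(x)}\le\nu+2\sqrt\nu$.
\end{itemize}
\end{theorem}

The next result is contained in Corollary 1 of the arXiv version of \cite{Bab}, which extends \cite{HPV} to randomized algorithms.

\begin{theorem}\label{th:bab}
There are absolute constants $c_0,D_0>0$ such that the following holds for $D\ge D_0$. Consider any randomized algorithm that evaluates an unknown map $\phi:[0,1]^D\to[0,1]^D$ at no more than $2^{c_0D}$ points and outputs $w\in[0,1]^D$. There is a map $\phi$, $79$-Lipschitz in $\|\cdot\|_\infty$, for which $\Pr\{\|w-\phi(w)\|_\infty\le1/88\}\le1/8$.
\end{theorem}

We also use a special case of the Robbins--Siegmund theorem \cite{RS}.

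\begin{theorem}\label{th:RS}
Let $V_k\ge0$ be integrable and adapted to a filtration $\{\mathcal F_k\}$. Suppose that $\E\{V_{k+1}\mid\mathcal F_k\}\le V_k+\rho_k$, where the constants $\rho_k\ge0$ are summable. Then $V_k$ converges almost surely to a finite limit.
\end{theorem}

\end{document}
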